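\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BA}{\mathbb A}\newcommand{\BC}{\mathbb C}\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}\newcommand{\BT}{\mathbb T}\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}\newcommand{\CM}{\mathcal M}
\newcommand{\fd}{\mathfrak d}\newcommand{\fe}{\mathfrak e}\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}\newcommand{\fN}{\mathfrak N}
\newcommand{\N}{\mathrm N}\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ord}{\operatorname{ord}_2}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}\newcommand{\Lalg}{L^{\mathrm{alg}}}
\newcommand{\bs}{\mathbf s}\newcommand{\bp}{\mathbf p}
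\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Tamagawa factors and quadratic twists]{Tamagawa factors and central values of quadratic twists over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F67, 11F37, 11F41, 11G40.}

\begin{abstract}
Let $f$ be a Hilbert newform of parallel even weight and trivial central character over any totally real field. We prove that the algebraic central values of the quadratic twists of $f$ are $2$-adically divisible by the full product of their Tamagawa factors, up to a constant independent of the twist. There is no hypothesis on the level, the coefficient field or the residual representation, and no Euler system is used. This strengthens and extends a lower bound of Zhai for elliptic curves over $\BQ$. For a large class of newforms over $\BQ$ we remove the constant. We also show that the bound is sharp, which produces non-vanishing twists ramified at exactly $r$ primes for every large $r$.
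\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a modular elliptic curve over a totally real field $F$, with Tamagawa factors $c_\fq(E)$ and with period $\Omega(E)$, in which we include the contribution of the discriminant of $F$. When $L(E,1)\neq0$, the Birch--Swinnerton-Dyer conjecture asserts that
\begin{equation}\label{bsd}
\frac{L(E,1)}{\Omega(E)}=\frac{|\Sha(E)|\prod_\fq c_\fq(E)}{|E(F)|^2}.
\end{equation}
If a quadratic character $\chi$ ramifies at an odd prime $\fq$ of good reduction, then the twist $E^\chi$ has $c_\fq(E^\chi)=|E(\BF_\fq)[2]|$, which is $1$, $2$ or $4$. So \eqref{bsd} predicts that the central values of the twists become highly divisible by $2$. For an optimal curve over $\BQ$ with Manin constant $\nu_E$, and square-free $M\equiv1\bmod4$ prime to the conductor, Zhai \cite[Theorem 1.1]{Zhai} proved that
\begin{equation}\label{zhai}
\ord\big(L(E^{(M)},1)/\Omega(E^{(M)})\big)\ \geq\ \#\{q\mid M:\ 2\mid c_q(E^{(M)})\}-1-\ord(\nu_E).
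\end{equation}
A prime with $c_q=4$ is counted only once here, so up to half of the predicted valuation is lost. In this paper we recover all of it, over every totally real field and in every parallel weight.

Fix an isomorphism $\BC\cong\overline\BQ_2$, and normalise the valuation by $\ord(2)=1$. Throughout, $f$ is a cuspidal Hilbert newform over $F$ of parallel even weight $k\geq2$, trivial central character and level $\fN$, with Hecke eigenvalues $a_\fq$. By Shimura \cite{Sh78}, we can fix one period $\Omega^\epsilon\in\BC^\times$ for each signature $\epsilon$ so that
$$
\Lalg(\chi):=\sqrt{\N\ff_\chi}\cdot L(f\otimes\chi,k/2)/\Omega^{\chi_\infty}
$$
is algebraic for all quadratic Hecke characters $\chi$, where $\ff_\chi$ is the conductor. Let $\rho:G_F\to\GL(T)$ be any stable lattice in the self-dual $2$-adic representation of $f$. Thus $T$ is free of rank two over the ring of integers $\CO$ of a finite extension of $\BQ_2$, with uniformiser $\lambda$, and an arithmetic Frobenius $\phi_\fq$ at $\fq\nmid2\fN$ has trace $a_\fq\N\fq^{1-k/2}$ and determinant $\N\fq$. For $\gamma\in G_F$, put
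$$
t(\gamma)=\frac{\operatorname{length}_\CO\,(T/2T)^{\gamma=1}}{\operatorname{length}_\CO\,\CO/2\CO}\in[0,2],\qquad
t(\fq)=t(\phi_\fq),\qquad t(\chi)=\sum_{\fq\mid\ff_\chi,\ \fq\nmid2\fN}t(\fq).
$$
For a prime in this sum, $t(\fq)$ is the valuation of the Bloch--Kato Tamagawa factor of $T\otimes\chi$. If $T$ is the Tate module $T_2E$, it is $\ord(c_\fq(E^\chi))$. Our main result is the following.

\begin{thm}\label{Main}
There is a constant $B$, depending only on $f$, $T$ and the periods, such that every quadratic Hecke character $\chi$ of $F$ satisfies
$$
\ord(\Lalg(\chi))\geq t(\chi)-B.
$$
\end{thm}

An elliptic curve has only finitely many quadratic twists over each completion of $F$, so we deduce:

\begin{cor}\label{MainCor}
For every modular elliptic curve $E$ over a totally real field, there is a constant $B_E$ such that $\ord(\Lalg(\chi))\geq\ord\big(\prod_\fq c_\fq(E^\chi)\big)-B_E$ for all quadratic $\chi$.
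\end{cor}

Over $\BQ$ we can often remove the constant. Call the periods \emph{integral} if they make the modular symbols of $f$ integral at $2$; the precise definition is in Section 4.

\begin{thm}\label{Exact}
Let $F=\BQ$, and take integral periods. Assume that $\CO$ is unramified over $\BZ_2$, and that $T/2T$ is absolutely irreducible as a representation of $G_{\BQ(i)}$. Then $\ord(\Lalg(\chi))\geq t(\chi)$ for all quadratic $\chi$ of conductor prime to $2\fN$. In particular, if $E$ and $M$ are as in \eqref{zhai} and $[\BQ(E[2],i):\BQ(i)]=6$, then
$$
\ord\big(L(E^{(M)},1)/\Omega(E^{(M)})\big)\geq\sum_{q\mid M}\ord(c_q(E^{(M)}))-\ord(\nu_E).
$$
\end{thm}

Bounds of this kind go back to Zhao \cite{Zhao} and Coates--Kim--Liang--Zhao \cite{CKLZ} for curves with complex multiplication. Zhai carried Zhao's induction over to modular symbols, and Adachi--Nomoto--Shii \cite{ANS} treated further twists in this way. For elliptic curves over $\BQ$, much more has been obtained recently. OpenAI \cite{OA1,OA2} has announced the $2$-converse theorem and the whole $2$-part of \eqref{bsd}. Burungale--Tian \cite{BT} prove a lower bound which includes $\Sha$ when $\BQ(E[2])/\BQ$ is abelian. These works rest on Beilinson--Kato elements or Heegner points. For elliptic curves over $\BQ$, Corollary \ref{MainCor} and Theorem \ref{Exact} follow from the formula of \cite{OA2}, and only our proofs are new. The new cases of Theorem \ref{Main} are those with $F\neq\BQ$, with $k>2$, or with irrational coefficients.

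Our proof uses the Fourier coefficients $b(\fn)$ of a form of half-integral weight, whose squares give the central values by Waldspurger's theorem \cite{W81}. As in Ono--Skinner \cite{OS}, multiplication by a theta series relates them modulo $2$ to Galois representations. We establish two congruences. The first merges two prime factors of $\fn$ into one, and the second deletes two prime factors having the same Frobenius. A contraction rule of the first kind occurs in the work of OpenAI and of Burungale--Tian on curves over $\BQ$ with a rational point of order two (see \cite[\S1.3]{BT}). There it is applied at the minimum of $\ord(b(\fn))-t(\fn)/2$, after the existence of that minimum has been deduced from an Euler system. The new point here is that the congruences themselves force the minimum to exist. We use no result of \cite{BT,OA1,OA2}.

The same congruences show that Theorem \ref{Main} is sharp.

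\begin{thm}\label{Sharp}
Assume that some quadratic twist of $f$ has root number $+1$. Then there are a finite set of primes $\Sigma$ and a rational number $B'$ such that the set $\CM$ of quadratic characters with $\ord(\Lalg(\chi))=t(\chi)-B'$ has the following properties.
\begin{enumerate}
\item For every sufficiently large $r$, infinitely many $\chi\in\CM$ ramify at exactly $r$ primes. They can be chosen so that $t(\chi)=2r+O(1)$.
\item Suppose that $T/\lambda T$ is irreducible, or that $G_F$ acts trivially on $T/2T$, or that $T=T_2E$ and no curve isogenous to $E$ over $F$ has all its $2$-torsion rational. Then any finite set of primes outside $\Sigma$ ramifies in some $\chi\in\CM$.
\end{enumerate}
\end{thm}

\begin{remark}
Part (1) proves the analogue for $f$ of the folklore conjecture \cite[Conjecture 1.3]{Zhai}, on non-vanishing twists with exactly $r$ prime factors, for all large $r$. Part (2) applies to some curve in each isogeny class of modular elliptic curves having a twist of root number $+1$. Where it applies, the numbers $t(\fq)$ in Theorem \ref{Main} cannot be increased by any divergent total amount.
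\end{remark}

\begin{remark}
We do not obtain the contribution of $\Sha$ to \eqref{bsd}, and we do not determine the best constant $B$ in general. The weight is assumed parallel so that the auxiliary forms of Section 3 have Galois representations.
\end{remark}

\section{Families of twists}

Put $D(\gamma)=\det(1-\rho(\gamma))$. The function $t$ is a locally constant class function on $G_F$, and $t(\gamma^{-1})=t(\gamma)$.

\begin{lem}\label{tlem}
For $\gamma,\gamma'\in G_F$, we have
\begin{enumerate}
\item $\ord(D(\gamma))\geq t(\gamma)$ and $\min\{1,\ord(\tr\rho(\gamma))\}=\min\{1,t(\gamma)\}\geq t(\gamma)/2$;
\item $t(\gamma\gamma')\geq t(\gamma)+t(\gamma')-2$.
\end{enumerate}
\end{lem}
\begin{proof}
If the elementary divisors of $\rho(\gamma)-1$ have valuations $\alpha\leq\beta$, then
\begin{equation}\label{eldiv}
t(\gamma)=\min\{1,\alpha\}+\min\{1,\beta\},\qquad\ord(D(\gamma))=\alpha+\beta.
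\end{equation}
Since $\det\rho(\gamma)\in\BZ_2^\times$, we also have $D(\gamma)\equiv\tr\rho(\gamma)\bmod2$. This gives (1). For (2), intersect the submodules of $T/2T$ fixed by $\gamma$ and by $\gamma'$.
\end{proof}

Let $\Sigma$ be a finite set of primes containing those which divide $2\fN$ or the different of $F$, and so large that the ring $R$ of $\Sigma$-integers is principal. From now on, gothic letters denote non-zero ideals of $R$, and $\fl,\fp,\fq$ denote primes of $R$. We extend $t$ additively to square-free ideals, and put $w=t/2$. We say that $\fl$ is \emph{close to} $\gamma\in G_F$ if a Frobenius $\phi_\fl$ lies in a neighbourhood of $\gamma$ small enough for the purpose at hand. By the Chebotarev theorem there are always infinitely many such primes.

A \emph{family} is the set of all quadratic Hecke characters having prescribed components at the places in $\Sigma\cup\infty$. There are finitely many families. Let $[\fq]\in\mathrm{Hom}(R^\times,\{\pm1\})$ be the quadratic residue symbol modulo $\fq$, and extend this notation multiplicatively. Write $O_v$ for the integers of $F_v$. Since $R$ is principal,
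$$
\BA^\times/F^\times=\Big(\prod_{v\in\Sigma\cup\infty}F_v^\times\times\prod_{\fq}O_\fq^\times\Big)\Big/R^\times .
$$
Hence a member of a given family is determined by the product $\fn$ of its ramified primes outside $\Sigma$, and we denote it by $\chi_\fn$. A square-free $\fn$ occurs precisely when $[\fn]$ is the character of $R^\times$ given by the prescribed components. We then call $\fn$ \emph{admissible}. In particular, an element of $F^\times$ which is a square at $\Sigma\cup\infty$ and has even valuation elsewhere is a square.

Suppose that $\fd\fl$ and $\fd\fl'$ are admissible and prime to $\fq=qR$. Evaluating $\chi_{\fd\fl}\chi_{\fd\fl'}$ on the principal idele $q$ gives
\begin{equation}\label{recip}
\chi_{\fd\fl}(\fq)\,\chi_{\fd\fl'}(\fq)=\Big(\frac q{\fl}\Big)\Big(\frac q{\fl'}\Big).
\end{equation}

\begin{lem}\label{finite}
Let $H$ be an open normal subgroup of $G_F$ containing all inertia groups at primes outside $\Sigma$. Let $H_1$ be the closed subgroup generated by these inertia groups and by the fourth powers of the elements of $H$. Then $G_F/H_1$ is a finite group.
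\end{lem}
\begin{proof}
Clearly $H_1$ is normal, and $H/H_1$ is a pro-$2$ group of exponent dividing $4$. It is topologically finitely generated, because the fixed field of $H$ has only finitely many quadratic extensions unramified outside $\Sigma\cup\infty$. Finitely generated groups of exponent $4$ are finite by Sanov's theorem \cite{Sanov}.
\end{proof}

\section{Results from forms of half-integral weight}

\subsection{Waldspurger's formula}
Write $\chi_\xi$ for the character of $F(\sqrt\xi)/F$. A quadratic twist does not change $T/2T$. So, after twisting $f$ by one fixed character of each signature, we need only consider the $\chi_\xi$ with $\xi$ totally positive. For $F=\BQ$ we use the character of conductor $4$ for this purpose.

Let $\pi$ be the automorphic representation of $f$, and let $\psi$ be the character of $\BA/F$ which is $e^{2\pi ix}$ at each real place. Let $n(x)$ be the upper unipotent matrix with entry $x$. For a form $\varphi$ on the metaplectic cover of $\SL_2(\BA)$, put $W_\xi(\varphi)=\int_{\BA/F}\varphi(n(x))\psi(-\xi x)\,dx$.

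Let $\xi_0$ be totally positive with $L(f\otimes\chi_{\xi_0},k/2)\neq0$. By Waldspurger \cite{W91} (see \cite[\S3]{BM}), there is a unique irreducible genuine cuspidal representation $\tilde\pi$ which corresponds to $\pi$ relative to $\psi$ and on which $W_{\xi_0}\neq0$. It is holomorphic of weight $\kappa=(k+1)/2$ and unramified outside $\Sigma$, and its local Whittaker functionals are unique up to scalars. It depends only on the square classes of $\xi_0$ at the primes dividing $\fN$, so only finitely many $\tilde\pi$ arise.

Let $\theta_\Phi$ be the theta series attached to $\psi$ and a Schwartz function $\Phi$ on $\BA$, so that $\theta_\Phi(n(u))=\sum_{x\in F}\Phi(x)\psi(ux^2)$. For $a\in\BA^\times$, let $\bs(a)$ be right translation by a lift of $\diag(a,a^{-1})$, multiplied by the root of unity for which
$$
\bs(a)\theta_\Phi=|a|^{1/2}\theta_{\Phi(a\,\cdot)}.
$$
This root of unity is a Weil index, and its square is $\chi_{-1}(a)$. The $\bs(a)$ define an action of $\BA^\times$ on genuine forms, and $W_\xi(\bs(\beta)\varphi)=W_{\xi\beta^2}(\varphi)$ for $\beta\in F^\times$.

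The subgroup $\mu_2(\BA)$ acts on $\tilde\pi$ through a character of $\mu_2(\BA)/\mu_2(F)$. As $F$ is totally real, the identity component of $\BA^\times/F^\times$ is torsion-free \cite[Chapter IX]{AT}. So this character extends to a Hecke character $\omega$ of finite order, which we also regard as a character of $G_F$. We fix one $\omega$ for each $\tilde\pi$, and assume from now on that $\Sigma$ contains all their ramified primes. For $F=\BQ$ we can choose $\omega$ unramified outside $2\fN$, and take for $\Sigma$ the primes dividing $2\fN$.

For $\varphi\in\tilde\pi$ of lowest weight, define its Fourier coefficients $C$ by
$$
\omega(a)|a|^{-\kappa}W_\xi(\bs(a)\varphi)=C(\xi a_f^2;\varphi)\prod_{v\mid\infty}e^{-2\pi\xi_va_v^2},
$$
where $a_f$ is the finite part of $a$. They vanish unless $\xi$ is totally positive. By the choice of $\omega$ they depend, as the notation says, only on the finite idele $y=\xi a_f^2$.

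Suppose that $\varphi$ is spherical at $\fq$, and let $\varpi$ be a uniformiser there. The formula for the spherical Whittaker function (equivalently, the Hecke relation of \cite{Sh87}) says that $C(y;\varphi)=0$ if $y_\fq\notin O_\fq$, and that
\begin{equation}\label{hecke}
C(y\varpi^{2j};\varphi)=\omega(\fq)^jP_j(\chi_\xi(\fq))\,C(y;\varphi),\qquad
\sum_{j\geq0}P_j(\epsilon)X^j=\frac{1-\epsilon\,\N\fq^{k/2-1}X}{1-a_\fq X+\N\fq^{k-1}X^2},
\end{equation}
if $y_\fq$ has valuation $0$ or $1$. Here $\chi_\xi(\fq)=0$ in the second case. For a compact open $Y\subset F_v$, integrating the translates by $n(x)$ against the Fourier transform of $1_Y$ defines an operator $\bp_Y$ with
$$
C(y;\bp_Y\varphi)=1_Y(y_v)\,C(y;\varphi).
$$

We now work with the family of $\chi_{\xi_0}$, and may assume that $\xi_0R$ is a square-free ideal. By \eqref{hecke} there is a pure tensor of lowest weight, spherical outside $\Sigma$, whose coefficient at $\xi_0$ is non-zero. For each $v\in\Sigma$, choose an open subgroup $U_v\subset O_v^\times$ which fixes it under the action $u\mapsto\omega(u)\bs(u)$. Apply $\bp_Y$ with $Y=\xi_0U_v^2$, and then average over $O_v^\times$ for the same action. This multiplies the coefficient at $\xi_0$ by the volume of $\pm U_v$.

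Call the resulting vector $\varphi$. Its coefficient at $y=\xi a_f^2$ vanishes unless $y_v\in\xi_0(O_v^\times)^2$ for all $v\in\Sigma$. In that case $\chi_\xi$ lies in our family, and by Section 2 the coefficient depends only on the ideal $\fn$ generated by $y$ outside $\Sigma$. We denote it by $b(\fn)$, and put $b=0$ on all fractional ideals which do not arise in this way. Thus $b(\fn)=0$ unless $\fn$ is integral with admissible square-free part.

\begin{prop}\label{wald}
The numbers $b(\fn)$ lie in a finite extension of $\BQ_2$, and their valuations are bounded below. There is a constant $B_0$ such that, for all admissible $\fn$,
$$
\ord(\Lalg(\chi_\fn))=2\ord(b(\fn))+B_0 .
$$
\end{prop}
\begin{proof}
We may take $a_f$ in a set of representatives of the ideal classes, so the $b(\fn)$ are Fourier coefficients of finitely many classical forms. Multiply such a form by $\sum_{x\in O_F}e^{2\pi i\tr(x^2z)}$. The product has integral weight, so its coefficients lie in a finitely generated subgroup of $\BC$, by the $q$-expansion principle \cite[\S6]{Rap}. The formal inverse of the theta series has integer coefficients, and the first assertion follows.

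Let $\chi_\xi=\chi_\fn$ with $\xi R=\fn$. For a pure tensor $\varphi'\in\tilde\pi$ with the same components as $\varphi$ outside $\Sigma$, Waldspurger's formula (\cite[\S4]{BM}; see also \cite{Qiu}) reads
$$
|W_\xi(\varphi')|^2=c\,L^\Sigma(\tfrac12,\pi\otimes\chi_\xi)\prod_{v\in\Sigma\cup\infty}\int_{F_v}(n(x)\varphi'_v,\varphi'_v)\,\psi_v(-\xi x)\,dx,
$$
where the integrals are regularised and $c\neq0$ is independent of $\xi$ and $\varphi'$. Take $\varphi'=\bs(a)\varphi$, where $a$ is supported at $\Sigma$ and $\xi a_v^2=\xi_0$ for $v\in\Sigma$. Up to non-zero constants, the integral is $|a_v|^2$ for $v\in\Sigma$, and $\xi_v^{\kappa-1}e^{-4\pi\xi_v}$ for $v\mid\infty$. Hence
$$
b(\fn)\overline{b(\fn)}=c'\,\N\fn^{(k-1)/2}L(f\otimes\chi_\fn,k/2)
$$
with $c'\neq0$ independent of $\fn$.

It remains to compare $b$ with $\overline b$. Put $\varphi^*(g)=\overline{\varphi(g^\dagger)}$, where $\dagger$ is the lift of conjugation by $\diag(-1,1)$. This operation conjugates each $W_\xi$, and it commutes with the $\bs(a)$, as one checks on theta series. Since the $a_\fq$ are real, the uniqueness of $\tilde\pi$ shows that $\varphi^*\in\tilde\pi$. By uniqueness of the $\xi_0$-Whittaker functionals at $\Sigma$, we have $C(\xi a^2;\varphi^*)=c''C(\xi a^2;\varphi)$ with $c''\neq0$ independent of $\fn$. So $\overline{b(\fn)}$ equals $c''b(\fn)$ up to a root of unity. As $\N\fn$ is odd, the proposition follows.
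\end{proof}

\subsection{Passage to integral weight}
For $\fd$ square-free and $\fq\nmid\fd$, define
\begin{align*}
m(\fd)&=\min\{\ord(b(\fn)):\ \fn\text{ square-free},\ \fd\mid\fn\},\\
m(\fd,\fq)&=\min\big\{m(\fd\fq),\ m(\fd)+\min\{1,t(\fq)\}\big\}.
\end{align*}
For rational $\mu$, a congruence modulo $2^\mu$ means that the difference has valuation at least $\mu$. If $m(\fd)=\infty$, all the quantities attached to $\fd$ below are zero. We consider two functions of the ideals $\fn$ prime to $\fd$:
\begin{align*}
\text{Case I:}\quad&b'(\fn)=b(\fd\fn),&\mu&=m(\fd);\\
\text{Case II:}\quad&b'(\fn)=b(\fd\fq\fn)+\omega(\fq)\,b(\fd\fn/\fq),&\mu&=m(\fd,\fq).
\end{align*}
In Case I, the symbol $\fq$ is to be omitted from the statements that follow. In Case II, if $\fn$ is prime to $\fd\fq$, then \eqref{hecke} gives
\begin{equation}\label{bprime}
\begin{split}
b'(\fq^{2j}\fn)&=\omega(\fq)^j\,(P_j(0)+P_{j-1}(0))\,b(\fd\fq\fn),\\
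b'(\fq^{2j+1}\fn)&=\omega(\fq)^{j+1}(P_{j+1}(\epsilon)+P_j(\epsilon))\,b(\fd\fn).
\end{split}
\end{equation}
Here $P_{-1}=0$, and $\epsilon=\pm1$ is the value at $\fq$ of the character attached to the square-free part of $\fd\fn$, when that part is admissible. Modulo $(2,a_\fq)$ we have $P_j(\pm1)\equiv1$. So Lemma \ref{tlem}(1) shows that, in both cases, all values of $b'$ have valuation at least $\mu$.

\begin{prop}\label{integral}
There are finitely many continuous representations $\rho_i:G_F\to\GL_2(\overline\BQ_2)$, unramified outside $\Sigma$ and $\fd\fq$, with a common determinant $\delta\equiv\omega\bmod2$, and functions $A_i$ of the ideals prime to $\fd$, with the following properties.
\begin{enumerate}
\item $\sum_iA_i(\fn)\equiv b'(\fn)\bmod2^{\mu+1}$.
\item If $\fl\nmid\fd\fq\fn$, then
$$
A_i(\fn\fl)=\tr\rho_i(\phi_\fl)\,A_i(\fn),\qquad A_i(\fn\fl^2)=\big((\tr\rho_i(\phi_\fl))^2-\delta(\phi_\fl)\big)A_i(\fn).
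$$
\item In Case II, let $\phi$ be a Frobenius element and $\sigma$ an inertia element in a decomposition group at $\fq$. Then
$$
\tr\rho_i(\phi)\,A_i(\fq^2)=A_i(\fq^3)+\delta(\phi)A_i(\fq),\qquad
(\rho_i(\sigma)-1)\big(A_i(1)\rho_i(\phi)-A_i(\fq)\big)=0.
$$
\end{enumerate}
\end{prop}
\begin{proof}
Apply to $\varphi$ the operators $\bp_Y$ with $Y=\fp O_\fp\smallsetminus\fp^2O_\fp$ for all $\fp\mid\fd$, obtaining $\varphi_1$. Put $\varphi'=\varphi_1$ in Case I, and
$$
\varphi'=\bp_{\fq O_\fq}\varphi_1+\N\fq^{-\kappa}\,\bs(\varpi^{-1})\varphi_1
$$
in Case II. Then $C(y;\varphi')=b'(\fn)$ if $y_v\in\xi_0(O_v^\times)^2$ for $v\in\Sigma$ and $y$ generates $\fd\fq\fn$ outside $\Sigma$, with $\fn$ integral and prime to $\fd$. All other coefficients are zero.

Let $\Phi_v$ be $e^{-2\pi x^2}$ at the real places, $1_{\fq O_\fq}$ at $\fq$, and $1_{O_v}$ at the other finite places. Then $h=\varphi'\theta_\Phi$ is a holomorphic cusp form on $\SL_2(\BA)$ of parallel weight $k/2+1\geq2$, spherical outside $\Sigma$ and $\fd\fq$. Put $\omega'=\omega\chi_{-1}$. If the idele $u$ is a unit at all finite places and $\pm1$ at the real places, then
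\begin{equation}\label{torus}
h(g\diag(u^{-1},u))=\omega'(u)h(g).
\end{equation}

In Case II, we claim that $h$ is fixed by $J^1=J\cap\SL_2(F_\fq)$, where $J$ is the Iwahori subgroup
$$
J=\begin{pmatrix}O_\fq^\times&\varpi^{-1}O_\fq\\ \varpi^2O_\fq&O_\fq^\times\end{pmatrix}.
$$
Conjugating the canonical splitting of the cover over $\SL_2(O_\fq)$ by $\diag(\varpi^{-1},\varpi)$ gives a splitting over $J^1$, which fixes $\bs(\varpi^{-1})\varphi_1$ and $\theta_\Phi$. It agrees with the canonical splitting on $J^1\cap\SL_2(O_\fq)$. Indeed, this group is generated by unipotent and diagonal matrices, splittings over unipotent subgroups are unique, and the inverse image of the diagonal torus is commutative. Since $J^1=n(\varpi^{-1}O_\fq)\cdot(J^1\cap\SL_2(O_\fq))$, the vector $\bp_{\fq O_\fq}\varphi_1$ is the average of $\varphi_1$ over $J^1$. This proves the claim.

Let $U=\prod_{v\in\Sigma}(O_v^\times)^2\times\prod_{\fl}O_\fl^\times$. Extend $h$ to $\GL_2(\BA)$ by
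$$
h(\alpha zg\diag(u,1))=\omega'(z)h(g)\qquad(\alpha\in\GL_2(F),\ z\in\BA^\times,\ g\in\SL_2(\BA),\ u\in U),
$$
and by zero outside the open subgroup of such products. To see that this is well defined, suppose that the product lies in $\SL_2(\BA)$. Then $\det\alpha$ is a square in $F$ by Section 2, so we may assume that $\det\alpha=1$. In that case $u=z^{-2}$, and \eqref{torus} is the required identity.

The extension is a holomorphic Hilbert cusp form of central character $\omega'$. It is spherical outside $\Sigma$ and $\fd\fq$, and fixed by $J$. Normalise its Fourier coefficients $A(y)$ by dividing the Whittaker function at $\diag(y,1)$ by $|y|^{(k/2+1)/2}$ and by the archimedean exponential. Since translation by $\diag(a,a^{-1})$ takes $\varphi'\theta_\Phi$ to $\chi_{-1}(a)\,\bs(a)\varphi'\cdot\bs(a)\theta_\Phi$, multiplying the Fourier expansions gives
$$
A(\xi a_f^2u)=\sum_{x\in F}\Phi_f(a_fx)\,C\big((\xi-x^2)a_f^2;\varphi'\big)\qquad(u\in U).
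$$
Also $A$ vanishes on finite ideles not of this shape. The terms for $x$ and $-x$ are equal, so modulo $2^{\mu+1}$ only $x=0$ contributes.

Decompose $h=\sum h_i$ according to cuspidal automorphic representations $\Pi_i$. Let $A_i(\fn)$ be the coefficient of $h_i$ at an idele which equals $\xi_0$ at $\Sigma$ and generates $\fd\fq\fn$ outside $\Sigma$. Then (1) holds. Let $\rho_i$ be the Galois representation attached to $\Pi_i$, which is compatible with the local components of $\Pi_i$ at all odd primes \cite{Car,Tay}. Its determinant takes $\phi_\fl$ to $\omega'(\fl)\N\fl^{k/2}$, and (2) consists of the usual Hecke relations.

Finally, in Case II the translate of $h_i$ by $\diag(\varpi,1)$ has level $\Gamma_0(\fq)$ at $\fq$, and $U_\fq$ acts on it by $A_i(\fn)\mapsto A_i(\fq\fn)$. If $\Pi_{i,\fq}$ is unramified, then $\rho_i(\sigma)=1$ and $U_\fq$ satisfies the characteristic polynomial of $\rho_i(\phi)$. Otherwise $\Pi_{i,\fq}$ is an unramified twist of the Steinberg representation, and $U_\fq$ acts by a scalar. The restriction of $\rho_i$ to the decomposition group is then an extension of unramified characters, and $\phi$ acts on the quotient by that scalar. In either case (3) follows.
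\end{proof}

\subsection{Congruences at 2}
Take $\rho_i$ and $A_i$ as in Case I. Let $\BT\subset\prod_i\overline\BQ_2$ be the $\overline\BZ_2$-algebra generated by the elements $\tau(\gamma)=(\tr\rho_i(\gamma))_i$. Define
$$
\Lambda(z)=\sum_iA_i(1)z_i,\qquad \Psi_\fd(\gamma)=\Lambda(\tau(\gamma)),\qquad
I=\{z\in\BT:\ \Lambda(z\BT)\equiv0\bmod2^{m(\fd)+1}\}.
$$
Thus $I$ is an ideal, and $\Psi_\fd$ is a continuous class function on $G_F$. By Proposition \ref{integral}, if $\fl_1,\dots,\fl_s$ are distinct, prime to $\fd$, and close to $\gamma_1,\dots,\gamma_s$ respectively, then
\begin{equation}\label{frob}
\Lambda(\tau(\gamma_1)\cdots\tau(\gamma_s))\equiv b(\fd\fl_1\cdots\fl_s)\bmod2^{m(\fd)+1}.
\end{equation}
This holds in particular when $\gamma_j=\phi_{\fl_j}$.

\begin{lem}\label{square}
The ideal $I$ contains $2$, and $\tau(\gamma)^2-\delta(\gamma)\tr\rho(\gamma)$ for all $\gamma\in G_F$.
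\end{lem}
\begin{proof}
The first assertion follows from \eqref{frob}. Let $\fd\fn\fp$ be square-free, and put $z=\prod_{\fl\mid\fn}\tau(\phi_\fl)$. By Proposition \ref{integral} and \eqref{hecke}, modulo $2^{m(\fd)+1}$ we have
$$
\Lambda(\tau(\phi_\fp)^2z)\equiv b(\fd\fn\fp^2)+\omega(\fp)b(\fd\fn)\equiv\omega(\fp)a_\fp\,b(\fd\fn)\equiv\delta(\phi_\fp)\tr\rho(\phi_\fp)\,\Lambda(z).
$$
The second assertion follows by continuity and the Chebotarev theorem.
\end{proof}

Let $H$ be the subgroup of $\ker\omega$ acting trivially on $T/2T$. The next proposition is the key to the proofs of our theorems.

\begin{prop}\label{cong}
Let $\gamma\in G_F$.
\begin{enumerate}
\item If $g$ is an inertia element at a prime outside $\Sigma$ not dividing $\fd$, or the fourth power of an element of $H$, then $\Psi_\fd(g\gamma)\equiv\Psi_\fd(\gamma)\bmod2^{m(\fd)+1}$.
\item Let $\fq=qR$ be prime to $\fd$. Let $\phi$ be a Frobenius element and $\sigma$ an inertia element in any decomposition group at $\fq$, and put $\eta=\sigma(\sqrt q)/\sqrt q$. Then, modulo $2^{m(\fd,\fq)+1}$,
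\begin{align}
\Psi_{\fd\fq}(\sigma\phi\gamma)-\Psi_{\fd\fq}(\phi\gamma)&\equiv\omega(\fq)(1-\eta)\,\Psi_\fd(\gamma),\label{merge}\\
\Psi_{\fd\fq}(\phi)&\equiv\omega(\fq)D(\phi)\,b(\fd).\label{delete}
\end{align}
\end{enumerate}
\end{prop}
\begin{proof}
For inertia elements, (1) is clear. For $g_1\in H$, Lemma \ref{square} gives $\tau(g_1^2)=\tau(g_1)^2-2\delta(g_1)\in I$. The identity
$$
\tau(g_1^4\gamma)+\delta(g_1^2)\tau(\gamma)=\tau(g_1^2)\tau(g_1^2\gamma)
$$
then shows that $\tau(g_1^4\gamma)\equiv\tau(\gamma)\bmod I$. This proves (1).

If $t(\fq)=0$, then $m(\fd,\fq)=m(\fd)$. In that case \eqref{delete} follows from \eqref{frob} and Lemma \ref{square}, since for $\fl$ close to $\phi$ we have
$$
\Psi_{\fd\fq}(\phi)\equiv b(\fd\fq\fl)\equiv\Lambda(\tau(\phi)^2)\equiv\omega(\fq)\tr\rho(\phi)\,b(\fd)\equiv\omega(\fq)D(\phi)b(\fd).
$$

For the remaining assertions, take $\rho_i$ and $A_i$ as in Case II, and work modulo $2^{m(\fd,\fq)+1}$. Put $\Lambda_j(\gamma)=\sum_iA_i(\fq^j)\tr\rho_i(\gamma)$. Then $\Lambda_j(\phi_\fl)\equiv b'(\fq^j\fl)$ for $\fl\nmid\fd\fq$. By \eqref{bprime} and continuity,
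\begin{equation}\label{L02}
\Lambda_0\equiv\Psi_{\fd\fq},\qquad\Lambda_2\equiv\omega(\fq)(a_\fq+1)\Psi_{\fd\fq}.
\end{equation}
Multiply the second identity of Proposition \ref{integral}(3) by $\rho_i(\gamma)$, take traces, and sum over $i$. We obtain
$$
\Lambda_0(\sigma\phi\gamma)-\Lambda_0(\phi\gamma)=\Lambda_1(\sigma\gamma)-\Lambda_1(\gamma).
$$
Choose $\fl$ close to $\gamma$ and $\fl'$ close to $\sigma\gamma$, so that $[\fl]=[\fl']$. If $\fd\fl$ is not admissible, both sides of \eqref{merge} are congruent to zero. Otherwise put $\epsilon=\chi_{\fd\fl}(\fq)$. By \eqref{recip} we have $\chi_{\fd\fl'}(\fq)=\eta\epsilon$, whence
$$
\Lambda_1(\sigma\gamma)-\Lambda_1(\gamma)\equiv\omega(\fq)\big\{(P_1(\eta\epsilon)+1)\,b(\fd\fl')-(P_1(\epsilon)+1)\,b(\fd\fl)\big\}.
$$
By (1), both $b(\fd\fl)$ and $b(\fd\fl')$ are congruent to $\Psi_\fd(\gamma)$ modulo $2^{m(\fd)+1}$. As $P_1(\pm1)+1\in(2,a_\fq)$, we may replace them by $\Psi_\fd(\gamma)$ here. Since $P_1(\eta\epsilon)-P_1(\epsilon)\equiv1-\eta\bmod4$, this proves \eqref{merge}.

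Finally, the first identity of Proposition \ref{integral}(3) and \eqref{bprime} give
$$
\Lambda_2(\phi)\equiv b'(\fq^3)-\omega(\fq)b'(\fq)=\omega(\fq)^2\,(P_2(\pm1)-1)\,b(\fd).
$$
Modulo $(4,2a_\fq)$ we have
$$
P_2(\pm1)-1\equiv a_\fq^2+a_\fq+\N\fq+1\equiv(a_\fq+1)D(\phi),
$$
and any multiple of $b(\fd)$ by an element of $(4,2a_\fq)$ is congruent to zero. If $t(\fq)>0$, then $a_\fq+1$ is a unit, and \eqref{delete} follows from \eqref{L02}.
\end{proof}

\section{Lower bound}

We keep the family of Section 3. Let $\Gamma=G_F/H_1$ be the finite group attached to $H$ by Lemma \ref{finite}, and let $h_\Gamma$ be its number of conjugacy classes. For square-free $\fn$, put
$$
e(\fn)=\ord(b(\fn))-w(\fn).
$$

\begin{thm}\label{bound}
For every square-free $\fn$, we have $e(\fn)\geq m(1)-h_\Gamma$.
\end{thm}
\begin{proof}
Fix $\fn_0$ with $b(\fn_0)\neq0$. Among the square-free $\fn$ with $e(\fn)\leq e(\fn_0)$, choose one for which $x=\ord(b(\fn))$ is least. This is possible by Proposition \ref{wald}. For square-free $\fn'$ and $y>0$, we then have
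\begin{equation}\label{least}
w(\fn')\geq w(\fn)-y\quad\Longrightarrow\quad\ord(b(\fn'))>x-y.
\end{equation}
Indeed, otherwise $e(\fn')\leq e(\fn)$ and $\ord(b(\fn'))<x$.

We claim that the prime factors of $\fn$ with $t>0$ have distinct Frobenius classes in $\Gamma$. This gives $w(\fn)\leq h_\Gamma$, and so $e(\fn_0)\geq e(\fn)\geq m(1)-h_\Gamma$, as required.

Suppose that two such factors $\fp\neq\fl$ have the same class, so that $t(\fp)=t(\fl)>0$. Put $\fe=\fn/\fl$, and write $\alpha\approx\beta$ when $\ord(\alpha-\beta)>x$. Let $\fe=\fd\fq$ be any factorisation with $\fq$ prime. By \eqref{least}, we have $m(\fe)>x-w(\fl)$ and $m(\fd)>x-w(\fl)-w(\fq)$. Since $\min\{1,t(\fq)\}\geq w(\fq)$ and $w(\fl)\leq1$, it follows that
\begin{equation}\label{window}
\min\{m(\fe),\,m(\fd)+1\}\geq m(\fd,\fq)>x-1.
\end{equation}
Hence all the congruences for $\Psi_\fe$ in \eqref{frob} and Proposition \ref{cong} hold with $\approx$. In particular,
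\begin{equation}\label{nonzero}
\Psi_\fe(\phi_\fl)\approx b(\fn)\not\approx0.
\end{equation}

Let $X=\{\gamma\in G_F:t(\gamma)=t(\fl)\}$. This set is stable under conjugation and under multiplication by $H$. The elements $g\in H$ such that $\Psi_\fe(g\gamma)\approx\Psi_\fe(\gamma)$ for all $\gamma\in X$ form a closed subgroup. We show that it contains $H_1$. By Proposition \ref{cong}(1), it suffices to consider an inertia element $\sigma$ at a prime $\fq\mid\fe$. Write $\fe=\fd\fq$, and let $\phi$ be a Frobenius in the same decomposition group. For $\gamma\in X$, choose $\fl'$ close to $\phi^{-1}\gamma$. By \eqref{merge}, \eqref{frob} and \eqref{window},
$$
\Psi_\fe(\sigma\gamma)-\Psi_\fe(\gamma)\approx\omega(\fq)(1-\eta)\,b(\fd\fl').
$$
Lemma \ref{tlem}(2) gives $w(\fl')\geq w(\fq)+w(\fl)-1$, that is, $w(\fd\fl')\geq w(\fn)-1$. So $\ord(b(\fd\fl'))>x-1$ by \eqref{least}. As $1-\eta$ is even, we get $\Psi_\fe(\sigma\gamma)\approx\Psi_\fe(\gamma)$.

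Now $\phi_\fp$ is the product of an element of $H_1$ and a conjugate of $\phi_\fl$. Using \eqref{delete} at $\fp$, we conclude that
$$
\Psi_\fe(\phi_\fl)\approx\Psi_\fe(\phi_\fp)\approx\omega(\fp)D(\phi_\fp)\,b(\fn/\fp\fl).
$$
But $w(\fn/\fp\fl)=w(\fn)-t(\fp)$, so $\ord(b(\fn/\fp\fl))>x-t(\fp)$ by \eqref{least}. Also $\ord(D(\phi_\fp))\geq t(\fp)$. Hence $\Psi_\fe(\phi_\fl)\approx0$, contradicting \eqref{nonzero}. This proves the claim and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
There are finitely many families, and we may ignore those on which the central values all vanish. On each of the others, $t(\chi_\fn)-t(\fn)$ is constant. So by Proposition \ref{wald},
\begin{equation}\label{defect}
\ord(\Lalg(\chi_\fn))-t(\chi_\fn)=2e(\fn)+\text{constant},
\end{equation}
and this is bounded below by Theorem \ref{bound}.
\end{proof}

The finite values of $e$ have bounded denominators, so $e$ attains a minimum $e_0$. We call a square-free ideal $\fn$ \emph{extremal} if $e(\fn)=e_0$. Plainly
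\begin{equation}\label{mbound}
m(\fd)\geq e_0+w(\fd),\qquad m(\fd,\fq)\geq e_0+w(\fd\fq).
\end{equation}
If the first inequality is an equality, then $\fd\fm$ is extremal for some $\fm$ with $t(\fm)=0$.

To prove Theorem \ref{Exact}, we move the minimum into the range where Zhao's induction loses nothing.

\begin{lem}\label{replace}
Assume that $\CO$ is unramified and that $T/2T$ is absolutely irreducible. Then some extremal ideal has $t(\fq)\leq1$ for all its prime factors $\fq$.
\end{lem}
\begin{proof}
Here $t$ takes the values $0,1,2$. Let $\fd\fl$ be extremal with $t(\fl)=2$. By induction, it suffices to find an extremal $\fd\fm$ such that all prime factors of $\fm$ have $t\leq1$. If $m(\fd)=e_0+w(\fd)$, we have just seen that one exists. So we may assume that
\begin{equation}\label{vis}
\ord(b(\fd\fl))=e_0+w(\fd)+1<m(\fd)+1.
\end{equation}

The image of $G_F$ in $\SL(T/2T)$ has even order, since it has an absolutely irreducible representation of degree two. It therefore contains a non-trivial unipotent element, and a conjugate of it with a different fixed line. Lift these to $g_1,g_2\in G_F$. Then
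$$
t(g_j)=t(g_j\phi_\fl)=1,\qquad t(g_1g_2)=t(g_1g_2\phi_\fl)=0.
$$
Let $\bar\tau(\gamma)$ be the image of $\delta(\gamma)^{-1/2}\tau(\gamma)$ in the ring $\BT/I$ attached to $\fd$. By Lemma \ref{square}, this ring is killed by $2$, the choice of square root is immaterial, and $\bar\tau(\gamma)^2=\tr\rho(\gamma)$. Put
$$
x_j=\bar\tau(g_j),\quad y_j=\bar\tau(g_j\phi_\fl),\quad z=\bar\tau(\phi_\fl),\quad u=\bar\tau(g_1g_2),\quad u'=\bar\tau(g_1g_2\phi_\fl).
$$
Then $x_j^2=y_j^2=z^2=0$, and $u^2=u'^2$ is the image of a unit of $\CO$. Fricke's trace identity for three matrices in $\SL_2$ (see \cite[\S5]{Gol}), read modulo $2$, is
\begin{multline*}
u'^2+(x_1y_2+x_2y_1+zu+x_1x_2z)u'\\
+x_1^2+x_2^2+y_1^2+y_2^2+z^2+u^2+u(x_1x_2+y_1y_2)+z(x_1y_1+x_2y_2)=0.
\end{multline*}
It follows that
$$
zV=u'(x_1y_2+x_2y_1)+u(x_1x_2+y_1y_2),\qquad V=uu'+u'x_1x_2+x_1y_1+x_2y_2.
$$
Here $V^2=u^4$ is the image of a unit of $\CO$. Multiplying by $V$, we express $z$ as an $\CO$-linear combination of monomials in $x_j,y_j,u,u'$, each of total degree at least two in the $x_j$ and $y_j$.

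By \eqref{vis}, the value of $\Lambda$ on one of these monomials has valuation at most $e_0+w(\fd)+1$. By \eqref{frob}, the same is true of $b(\fd\fm)$ for some $\fm$ whose prime factors all have $t\leq1$, at least two of them having $t=1$. Then $w(\fm)\geq1$, so $\fd\fm$ is extremal.
\end{proof}

Now let $F=\BQ$. For $m\geq1$ prime to $2\fN$ and $a\in\BZ$, put
$$
\{a,m\}=\frac{(2\pi)^{k/2}}{(k/2-1)!}\int_0^\infty f(a/m+iy)(my)^{k/2-1}\,dy.
$$
We call the periods \emph{integral} if all the numbers $[a,m]^\pm=(\{a,m\}\pm\{-a,m\})/\Omega^\pm$ have non-negative valuation. For a quadratic character $\chi$ modulo $m$ of sign $\pm$, put
$$
\Theta(\chi,m)=\sum_{a\in(\BZ/m\BZ)^\times}\chi(a)\{a,m\}/\Omega^\pm.
$$
If $\chi$ is primitive, this has the same valuation as $\Lalg(\chi)$. For a prime $q\nmid2m\fN$, the Hecke relation gives
\begin{equation}\label{norm}
\Theta(\chi,mq)=(a_q-2\chi(q)q^{k/2-1})\,\Theta(\chi,m).
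\end{equation}

\begin{proof}[Proof of Theorem \ref{Exact}]
Take for $\Sigma$ the primes dividing $2\fN$. By \eqref{defect} and Lemma \ref{replace}, we may assume that $\chi$ has conductor $n=q_1\cdots q_r$ with all $t(q_j)\leq1$. The image of $G_{\BQ(i)}$ spans $\mathrm{End}(T/2T)$, and hence so does the image of its complement in $G_\BQ$. There is therefore a prime $p\equiv3\bmod4$, not dividing $n\fN$, such that $a_p$ is a unit. By \eqref{norm}, it suffices to prove that
$$
\ord(\Theta(\chi',pn))\geq t(q_1)+\dots+t(q_r)
$$
for every quadratic $\chi'$ modulo $pn$.

We use Zhao's induction on $r$, as in \cite{Zhai}. We have $\Theta(\chi',pn)=\sum\chi'(a)[a,pn]^\pm$, summed over $(\BZ/pn\BZ)^\times/\{\pm1\}$, which settles the case $r=0$. If $\chi'$ is unramified at some $q_j$, the bound follows from \eqref{norm}, Lemma \ref{tlem}(1) and the inductive hypothesis. Otherwise let $\chi_j$ be the even quadratic character of conductor $q_j$ or $pq_j$. Then
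$$
\sum_{S\subset\{1,\dots,r\}}\Theta\Big(\chi'\prod_{j\in S}\chi_j,\,pn\Big)=\sum_a\chi'(a)[a,pn]^\pm\prod_{j=1}^r(1+\chi_j(a))
$$
is divisible by $2^r$. Each term with $S\neq\emptyset$ satisfies the bound by the previous case, so the term with $S=\emptyset$ does too.

For an optimal curve $E$, we use the periods $c_f$ and $c_f^-$ of \cite[\S3.2]{Zhai}. We have $\{a,m\}-L(E,1)\in\frac12(\BZ c_f+\BZ ic_f^-)$, and $\{-a,m\}$ is the complex conjugate of $\{a,m\}$. It is shown there that $|E(\BF_q)|\,L(E,1)/c_f$ is $2$-integral for all odd good primes $q$, and our hypothesis makes some $|E(\BF_q)|$ odd. So $\Omega^+=c_f$ and $\Omega^-=ic_f^-$ are integral. For these periods, \cite[\S4]{Zhai} gives
$$
\ord\big(L(E^{(M)},1)/\Omega(E^{(M)})\big)=\ord(\Lalg(\chi_M))-\ord(\nu_E),
$$
and the last assertion follows.
\end{proof}

\section{Non-vanishing result}

We now read the congruences in the opposite direction, so as to build new extremal ideals from old ones. The idea of adding primes at the minimum is also used in \cite{OA1,BT}. Call $\gamma\in G_F$ \emph{regular} if $\ord(D(\gamma))=t(\gamma)<2$. This is an open condition.

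\begin{lem}\label{double}
If $\fd$ is extremal, $\fq\nmid\fd$ and $\phi_\fq$ is regular, then $\fd\fq\fl$ is extremal for all $\fl\nmid\fd\fq$ close to $\phi_\fq$.
\end{lem}
\begin{proof}
The right-hand side of \eqref{delete} has valuation $e_0+w(\fd)+t(\fq)$, which is less than $m(\fd,\fq)+1$ by \eqref{mbound}. So $b(\fd\fq\fl)$ has the same valuation, and this equals $e_0+w(\fd\fq\fl)$.
\end{proof}

\begin{lem}\label{split}
Let $\fd\fp$ be extremal, and let $\fq\nmid\fd$ satisfy $t(\fq)+t(\phi_\fq\phi_\fp)=t(\fp)+2$. Assume that
\begin{equation}\label{cond}
m(\fd,\fq)>e_0+w(\fd\fp),
\end{equation}
which is automatic if $t(\phi_\fq\phi_\fp)<2$. Then $\fd\fq\fl$ is extremal for infinitely many $\fl$ with $t(\fl)=t(\phi_\fq\phi_\fp)$.
\end{lem}
\begin{proof}
If $t(\phi_\fq\phi_\fp)<2$, then $w(\fq)>w(\fp)$, and \eqref{cond} follows from \eqref{mbound}. Put $x=e_0+w(\fd\fp)$. As $m(\fd)+1\geq m(\fd,\fq)>x$, we have $\ord(\Psi_\fd(\phi_\fp))=x$. Apply \eqref{merge} with $\gamma=\phi_\fp$ and $\eta=-1$. The right-hand side has valuation $x+1<m(\fd,\fq)+1$. So $\Psi_{\fd\fq}$ has valuation at most $x+1$ at one of $\sigma\phi_\fq\phi_\fp$ and $\phi_\fq\phi_\fp$. For $\fl$ close to that element, $\ord(b(\fd\fq\fl))\leq x+1=e_0+w(\fd\fq\fl)$.
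\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}]
Let $f\otimes\chi_0$ have root number $+1$, and enlarge $\Sigma$ so that $\chi_0$ is unramified outside it. Adjoin one more prime $v_0$ to $\Sigma$. Consider the family whose components agree with those of $\chi_0$, except that at $v_0$ we take the other unramified character of order dividing two. By Section 2, the unit ideal is not admissible for this family.

Since $\varepsilon(\frac12,\pi_v\otimes\chi_v)=\chi_v(-1)$ for unramified $\pi_v$, and $\prod_v\chi_v(-1)=1$, every member has root number $+1$. A family with root number $+1$ contains a twist with non-zero central value, by Friedberg--Hoffstein \cite[Theorem B]{FH}. So Sections 3 and 4 apply. By \eqref{defect}, we can choose $B'$ so that $\chi_\fn\in\CM$ for all extremal $\fn$.

\smallskip
(1) Suppose first that some extremal ideal $\fd\fp$ has $t(\fp)<2$. For any $\fq\nmid\fd$ with $t(\fq)=2$, Lemma \ref{split} gives infinitely many extremal ideals $\fd\fq\fl$ with $t(\fl)=t(\fp)$. We can repeat this step indefinitely. Each step adds one to the number of primes and two to $t$, which proves (1).

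Suppose instead that all prime factors of all extremal ideals have $t=2$. Then $m(\fd)=e_0+w(\fd)$ can hold only if $\fd$ is extremal, and so only if it is admissible. As the unit ideal is not admissible, any extremal ideal can be written as $\fd\fp$ with $[\fp]\neq1$. Let $\fq\nmid\fd$ satisfy $t(\fq)=2$ and $[\fq]\neq[\fp]$; for example, take $\fq$ close to $1$. Neither $\fd$ nor $\fd\fq$ is admissible, so \eqref{cond} holds. Lemma \ref{split} gives infinitely many extremal ideals
\begin{equation}\label{step}
\fd\fq\fl\qquad\text{with}\qquad[\fl]=[\fp][\fq]\neq1,
\end{equation}
and (1) follows again by repetition.

\smallskip
(2) Assume first that $G_F$ acts trivially on $T/2T$, so that $t=2$ identically. Step \eqref{step} adjoins to $\fd$ any prime $\fq$ with $[\fq]\neq[\fp]$, and $\fl$ can play the role of $\fp$ at the next step. If $[\fq]=[\fp]$, we first adjoin an auxiliary prime whose class is neither $1$ nor $[\fp]$. Such primes exist since $|R^\times/R^{\times2}|\geq4$. Thus any finite set of primes can be adjoined.

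In the other two cases we show that, if $\fn$ is extremal and $\fq\nmid\fn$, then $\fn\fq$ divides an extremal ideal. If $\phi=\phi_\fq$ is regular, this is Lemma \ref{double}. Otherwise we shall find a regular $\gamma$ with
\begin{equation}\label{need}
t(\phi)+t(\phi\gamma)=t(\gamma)+2.
\end{equation}
Lemma \ref{double} then gives an extremal ideal $\fn\fp'\fp$, prime to $\fq$, with $\fp'$ and $\fp$ close to $\gamma$. We put $\fd=\fn\fp'$, and conclude by Lemma \ref{split} whenever \eqref{cond} holds.

Let $T/\lambda T$ be irreducible. Then $D(\gamma)$ is a unit for some $\gamma$, since otherwise the image of $G_F$ in $\SL(T/\lambda T)$ would be a $2$-group. If $t(\phi)=2$, this $\gamma$ satisfies \eqref{need}, with $t(\phi\gamma)=0$. If $t(\phi)<2$ and $\phi$ is not regular, then $\alpha<1<\beta$ in \eqref{eldiv}. Write $\rho(\phi)=1+cY$ with $c\in\CO$ of valuation $\alpha$. Then $Y$ has rank one modulo $\lambda$. It is nilpotent modulo $\lambda$, because
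$$
c\tr Y=\det\rho(\phi)-1-D(\phi)\equiv0\bmod2.
$$
By irreducibility, $\phi$ has a conjugate $\phi'$ for which the corresponding matrix $Y'$ has a different kernel modulo $\lambda$. Then $Y'-Y$ is invertible. So $\gamma=\phi^{-1}\phi'$ is regular with $t(\gamma)=2\alpha$, while $t(\phi\gamma)=t(\phi)=1+\alpha<2$. Thus \eqref{need} and \eqref{cond} hold.

Finally, let $T=T_2E$ be as in the third case, with $E[2]$ reducible. In a suitable basis we have $\rho=\left(\begin{smallmatrix}*&y\\2z&*\end{smallmatrix}\right)$. Modulo $2$, the functions $y$ and $z$ are homomorphisms $G_F\to\BF_2$, and both are non-zero by hypothesis. Choose $\gamma$ with $y(\gamma)$ and $z(\gamma)$ odd. Then $D(\gamma)\equiv2\bmod4$, so $\gamma$ is regular with $t(\gamma)=1$. Moreover $\{t(\phi),t(\phi\gamma)\}=\{1,2\}$, so \eqref{need} holds. If \eqref{cond} fails, then $t(\fq)=1$, and \eqref{mbound} forces $m(\fd\fq)=e_0+w(\fd\fq)$. In that case too $\fd\fq$ divides an extremal ideal, and the proof is complete.
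\end{proof}

\end{document}
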